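# One point and one test function: a short proof of Sanders's equivalences for strong Cantor realisers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders showed that ten operations on regulated functions are computationally equivalent to finding a real outside a union of finite sets. We give a short, self-contained proof. One point, obtained with one oracle call, solves all ten problems, and Sanders's test function gives all ten converses. The proof also removes a hypothesis from the item on strict local maxima.

## 1. The theorem

We use the setting of [1]. Computability is Kleene's S1–S9 relative to $\exists^2$, and the metatheory is ZFC. Reals are given by fast Cauchy sequences, and sets of reals by characteristic functions.

A set $A\subseteq[0,1]$ is *weakly countable* if it is the union of a sequence of finite sets $X_n$. When $A$ is an input, so is this sequence. Equivalently, $A$ comes with a *height* $H:\mathbb R\to\mathbb N$, meaning that each set $\{x\in A:H(x)<n\}$ is finite. To obtain a height from the sequence, let $H(x)$ be the least $n$ with $x\in X_n$, or $0$ if there is none.

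A *countable* (*strongly countable*) set comes with a map to $\mathbb N$ that is injective (bijective) on it. Such a map is a height.

A function is *regulated* if its one-sided limits $f(x-)$ and $f(x+)$ exist wherever they make sense. At a point $x$, the function $f$ is:

- *quasi-continuous* if, for each $\varepsilon>0$, every neighbourhood of $x$ contains a non-empty open set on which $|f-f(x)|<\varepsilon$;
- *Darboux* if, on each side of $x$, every value strictly between $f(x)$ and a cluster value from that side is attained arbitrarily near $x$ on that side.

The second is the standard definition, which [1] prints with "$f(w)=y$" in place of "$f(w)=z$".

**Theorem.** *The following operations are computationally equivalent modulo $\exists^2$. The inputs $f,g:[0,1]\to\mathbb R$ are regulated, and all points lie in $[0,1]$.*

- **(a)** *(Strong Cantor realiser.) Given a weakly countable $A$, find $y\notin A$.*
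- **(b)** *Given $f$, find $a,b$ such that $\{x:f(a)\le f(x)\le f(b)\}$ is infinite.*
- **(c)** *Given $f$, find a continuity point.*
- **(d)** *Given $f$, find a point where $f$ is quasi-continuous (or lower semi-continuous, or Darboux).*
- **(e)** *Given $f$, $x$ and $k\in\mathbb N$, find a continuity point $y$ with $|x-y|<2^{-k}$.*
- **(f)** *Given $f$, find a rational discontinuity point or an irrational continuity point.*
- **(g)** *Given $f$ and $g$, find a point where both are continuous or both are discontinuous.*
- **(h)** *Given $f$ and a dense weakly countable (or countable, or strongly countable) set $D$, find a discontinuity point in $D$ or a continuity point outside $D$.*
- **(i)** *Given $f:[0,1]\to[0,1]$ with $\int_0^1f=0$, find a zero of $f$.*
- **(j)** *Given $f$, find $y\in(0,1)$ where $F(x)=\int_0^xf$ is differentiable and $F'(y)=f(y)$.*
- **(k)** *Given $f$ with only removable discontinuities, find a point that is not a strict local maximum.*
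- **(k⁺)** *Given any regulated $f$, find a point that is not a strict local maximum.*

*Each reduction is uniform and applies the assumed operation to just one instance.*

Items (a)–(k) make up the main theorem of [1] (Theorem 16). We have omitted an unused input $g$ from (h).

## 2. Previous work and what is new

The equivalence of (a)–(k) is due to Sanders [1]. He gave a reverse-mathematical counterpart in [2], whose preprint uses the same argument for (k), and an analogue for Baire realisers in [3]. A short treatment of the counterpart of (a)⇔(c) appears in [4]. I know of no proof of the full theorem simpler than the one in [1].

That proof passes through reductions between the individual items, using rescaling and Thomae's function. Its longest step derives (k) from (a). This step replaces $f$ by a continuous function and imports two functionals, one for maxima and one for moduli of continuity. It then builds a decision procedure for strict local maxima, computes a radius for each maximum, and uses a separation argument to obtain finite sets.

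The new ingredient here is Lemma 2, which replaces all of this machinery. We never try to recognise the strict local maxima. We construct a Cantor set on which they can occur only at discontinuities, and apply the realiser inside that set. This has three consequences.

1. One point solves every item, so no reductions among (b)–(k) are needed.
2. Removability plays no role, which gives the additional item (k⁺).
3. Two steps of [1] that are incomplete as written are no longer needed (Section 4).

Lemma 1 is classical. It is used in [1], as is the test function of Section 3.2. Cantor schemes are also classical; see [5, §3.1] for their use in transferring uncountability to perfect sets. Treating the rational members of a set separately is a routine device in the work of Normann and Sanders. No result of [1]–[5] is assumed below.

## 3. The proof

The functional $\exists^2$ computes Feferman's search operator $\mu$. We can therefore compare reals, decide statements whose quantifiers range over $\mathbb N$ or $\mathbb Q$, and find first witnesses. We can also take limits of convergent sequences, so we can compute $f(x\pm)$.

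The union of two weakly countable sets is weakly countable, and so is the preimage of one under an injection. In both cases, apply the operation to the finite pieces.

### 3.1. One point: (a) computes every item

A *segment* is an interval $[p,q]$ with rational endpoints $0<p<q<1$. Let $\Delta_f$ be the set of discontinuities of $f$ in $(0,1)$.

**Lemma 1.** *For regulated $f$, the set $\Delta_f$ is weakly countable, uniformly in $f$. In particular, every segment contains infinitely many continuity points.*

*Proof.* The set $\Delta_f$ is the union of the decidable sets
$$E_n=\{x\in(0,1): |f(x-)-f(x)|>2^{-n}\ \text{ or }\ |f(x+)-f(x)|>2^{-n}\}.$$
On a short enough open interval immediately to the left or right of any point, $f$ oscillates by at most $2^{-n}$. Such an interval misses $E_n$. So $E_n$ has no accumulation point in $[0,1]$ and is finite. ∎

**Lemma 2.** *Given a regulated $f$, a weakly countable $D$ and a segment $I$, one call to a strong Cantor realiser computes a continuity point $y\in I\setminus D$ that is not a strict local maximum of $f$.*

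*Proof.* For segments $J,K$, write $J\preceq K$ if $f(r+)\le f(s+)$ for all rationals $r\in J$ and $s\in K$. This relation is decidable. By taking limits, it implies
$$f(y)\le f(z)\quad\text{for all continuity points } y\in J,\ z\in K. \tag{1}$$

Every segment $L$ contains segments $J\preceq K$. If $f(x+)$ is constant on the interior of $L$, any two segments in that interior will do. Otherwise $f(u+)<c<f(v+)$ for some interior points $u,v$ and some real $c$. Then $f<c$ just to the right of $u$, and $f>c$ just to the right of $v$, so we take $J$ and $K$ there. Let $(J(L),K(L))$ be the first such pair in a fixed enumeration of pairs of segments.

Given $t\in[0,1]$, put $I_0=I$. Let $I_{n+1}$ be the left or right closed third of $J(I_n)$, according as $\lfloor 2^nt\rfloor$ is even or odd. These nested segments have lengths at most $3^{-n}$, so we can compute their common point $\varphi(t)$. Distinct reals have distinct binary digit sequences, and the first differing digit sends them into disjoint thirds. Hence $\varphi$ is injective.

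Apply the realiser to the weakly countable set $\varphi^{-1}(D\cup\Delta_f)$, obtaining $t$. Then $y=\varphi(t)$ is a continuity point in $I\setminus D$.

For every $n$ we have $y\in J(I_n)$, and $K(I_n)$ contains a continuity point $z\ne y$ by Lemma 1. Then $|z-y|\le3^{-n}$, and $f(z)\ge f(y)$ by (1). So $y$ is not a strict local maximum. (The points $z$ occur only in this verification and need not be computed.) ∎

Now take $y$ from Lemma 2, with $D=\emptyset$ and $I=[\frac13,\frac23]$ unless stated otherwise.

- **(c), (d), (k), (k⁺).** Output $y$. Continuity implies each property in (d).
- **(e).** Choose $I\subseteq(x-2^{-k},x+2^{-k})$ and output $y$.
- **(f), (g), (h).** Take $D$ to be $\mathbb Q\cap[0,1]$, $\Delta_g$, or the given set, respectively, and output $y$.
- **(i), (j).** Output $y$. Continuity at $y$ gives $F'(y)=f(y)$. In (i) we have $F\equiv0$, so $f(y)=0$.
- **(b).** Let $a$ be the first rational with $f(a)<f(y)$, or $a=y$ if there is none. Then $f(a)\le f(r)$ for all rationals $r$ near $y$. This holds by continuity in the first case, and for every rational in the second. Define $b$ symmetrically. All rationals near $y$ then satisfy $f(a)\le f(r)\le f(b)$.

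### 3.2. One test function: every item computes (a)

Let $A=\bigcup_nX_n$ with each $X_n$ finite. Following [1], define
$$w_A(x)=\begin{cases}2^{-n}&\text{if $n$ is least with }x\in X_n,\\ 0&\text{if }x\notin A.\end{cases}$$
For each $\varepsilon>0$ the set $\{z:w_A(z)\ge\varepsilon\}$ is finite. Hence $\lim_{z\to x,\,z\ne x}w_A(z)=0$ at every $x$. So $w_A:[0,1]\to[0,1]$ is regulated, has only removable discontinuities, and is continuous exactly off $A$. Its indefinite integral $F$ is identically zero.

Suppose $x\in A$. Then $w_A<w_A(x)/2$ on a punctured neighbourhood of $x$, and $x$ is excluded as an answer for the input $w_A$ as follows.

- **(b).** The set $\{z:w_A(z)\ge w_A(x)\}$ is finite, so $x$ cannot be the first output $a$.
- **(c), (e), (g).** The function $w_A$ is discontinuous at $x$. Use any ball in (e), and $g\equiv0$ in (g).
- **(d).** The bound above rules out quasi-continuity and lower semi-continuity. It also rules out the Darboux property, since $0$ is a cluster value while $w_A(x)/2$ is not attained near $x$.
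- **(i), (j).** We have $w_A(x)>0$, whereas $F'\equiv0$.
- **(k), (k⁺).** The point $x$ is a strict local maximum.

Each of these operations, applied to $w_A$, therefore returns a point outside $A$.

For **(f)** and **(h)**, use the input $w_{A\setminus\mathbb Q}$. In (h), take $D=\mathbb Q\cap[0,1]$ with its standard bijection to $\mathbb N$, which suits all three variants. The input function is continuous at every rational, so the answer must be an irrational continuity point. Such a point lies outside $A$.

Every reduction above makes exactly one call to the assumed operation. Composing through (a) proves the theorem. ∎

## 4. Two steps in the original proof

This section is not needed for the proof. It explains why two steps of [1] were replaced rather than shortened.

**Strict local maxima.** For (k), the argument of [1] considers the continuous function $\tilde f(x)=\lim_{z\to x,\,z\ne x}f(z)$. It detects the strict local maxima of $\tilde f$, and those strict local maxima of $f$ at which $f$ is discontinuous. There can be others.

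Let $S=\{0\}\cup\{1/n:n\ge1\}$ and put
$$f(x)=\begin{cases}-x&\text{if }x\in S,\\ -\operatorname{dist}(x,S)&\text{if }x\notin S.\end{cases}$$
All discontinuities of $f$ are removable, and $\tilde f=-\operatorname{dist}(\cdot,S)$. The point $0$ is a continuity point and a strict maximum of $f$. It is not a strict local maximum of $\tilde f$, so it goes undetected. Lemma 2 avoids this problem because it compares $f(y)$ with values of $f$ itself.

**Volterra's alternative.** To derive (c) from (f), the argument of [1] asserts that if $f$ is discontinuous at every rational, then (f) must return an irrational continuity point. In that case, however, any rational is a valid answer. Using $w_{A\setminus\mathbb Q}$ removes the rational alternative.

## References

[1] S. Sanders, *On the computational properties of the uncountability of the real numbers*, Proceedings of WoLLIC 2022, Lecture Notes in Computer Science, Springer. arXiv:2206.12721.

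[2] S. Sanders, *Big in Reverse Mathematics: the uncountability of the reals*, Journal of Symbolic Logic 89 (2024), no. 4. arXiv:2208.03027.

[3] S. Sanders, *On the computational properties of the Baire category theorem*, arXiv:2210.05251 (2022).

[4] D. Normann and S. Sanders, *On two recent extensions of the Big Five of Reverse Mathematics*, arXiv:2406.10716 (2024).

[5] D. Normann and S. Sanders, *The uncountability of the reals and the Axiom of Choice*, arXiv:2602.05558 (2026).
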